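\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{fac}[te]{Fact}
\newtheorem{rem}[te]{Remark}

\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\BT{{\mathbb T}}
\def\BA{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\up{{\uparrow}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf A SHORT PROOF OF THE CHARACTERIZATION\\[1mm] OF NON-REVERSIBLE TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A tree is called reversible when all its order-preserving permutations are automorphisms.
Kurili\'c proved that the non-reversible trees are exactly those having a {\it critical node}
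or an {\it archetypical subtree}. We give a short, self-contained proof of this theorem for arbitrary trees.
An order-preserving permutation which is not an automorphism makes two elements of one node comparable,
and the orbit of a lowest such pair yields one of the two configurations.

As supplements, we recover Kurili\'c's criteria for trees with finite nodes,
and we prove his theorem on bad trees without back and forth systems
and without assuming that the size of the tree is a regular cardinal.
\end{abstract}

\section{Introduction}\label{S1}
An order-preserving bijection between posets is called a {\it condensation}.
Writing $\Cond(\BT)$ for the set of condensations of a poset $\BT$ onto itself,
one says that $\BT$ is {\it reversible} if $\Cond(\BT)=\Aut(\BT)$.
The notion comes from topology \cite{RW}. Its study for posets was begun by Kukie\l a,
who proved that a well-founded poset is reversible if its levels are finite \cite{Kuk1}
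and described the hereditarily reversible posets by forbidden suborders \cite{Kuk2}.
Kurili\'c and Mora\v ca \cite{KM} determined which disjoint unions of well orders are reversible.

For trees in general, the main theorem of Kurili\'c's paper \cite{Kur} (Theorem 4.2 there) says that
there are just two obstructions to reversibility: critical nodes and archetypical subtrees.
The purpose of this note is to simplify its proof. We know of no proof other than the original one.

That proof starts by showing that a condensation $f\notin\Aut(\BT)$ increases the height of some element.
It takes a lowest such element, constructs a second one, shows that the two lie in one node,
and then examines, level by level, how the powers of $f$ act below and above that node.
We minimize something else. Going down from two incomparable elements with comparable images
to the place where they split, we see that $f$ makes two elements {\it of one node} comparable,
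and we take a lowest pair of this kind. Its minimality says directly that
$$
x<y \;\Leftrightarrow\; f(x)<f(y)
$$
as soon as {\it one} of the elements $x,y$ lies on a lower level than the pair.
Since the other element is arbitrary, this one equivalence controls the tree both below and above the node.

Several ingredients are taken from \cite{Kur}: the use of a lowest level on which $f$ misbehaves,
the division into periodic and non-periodic orbits of a chain,
and the extension by the identity in the easy implication.
The two-sided orbit of an incomparable pair with comparable images was used earlier in \cite{Kuk2}.
No result of these papers is assumed.

Section \ref{S2} fixes the notation and records the splitting argument.
The characterization is proved in Section \ref{S3}, which ends with a closer comparison of the two proofs.
The last two sections are not needed for it.
In Section \ref{S4} we check that the shorter proof still gives the applications to trees with finite nodes,
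and in Section \ref{S5} we give a direct proof of the theorem of \cite{Kur} on bad trees.

\section{Preliminaries}\label{S2}
\paragraph{Basic definitions and notation}
We use the terminology of \cite{Kur}.
In a {\it tree} $\BT=\la T,<\ra$ each set $(\cdot,t)=\{s\in T:s<t\}$ is well ordered,
and its order type is the {\it height} $\he(t)$. A least element is not required.
The sets $(\cdot,t]$ and $[t,\cdot)$ have the obvious meaning.
We put $L_\alpha=\{t:\he(t)=\alpha\}$ and $T|\alpha=\{t:\he(t)<\alpha\}$,
and $\he(\BT)$ is the first $\alpha$ with $L_\alpha=\emptyset$.
A {\it branch} is a maximal chain, and its height is its order type.
We write $s\parallel t$ for incomparable $s$ and $t$, and $P<t$ when $s<t$ for all $s\in P$.
For $S\subset T$ let $S\up=\bigcup_{s\in S}[s,\cdot)$.

A {\it node} is a non-empty set of the form $N_P=\{s\in T:(\cdot,s)=P\}$.
For every downwards closed chain $P$ we have
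\begin{equation}\label{E1}
N_P\up=\{t\in T:P<t\}.
\end{equation}
Indeed, if $P<t$, then $P$ is a proper initial segment of $(\cdot,t]$,
and the first element of $(\cdot,t]\setminus P$ lies in $N_P$. The other inclusion is clear.

Automorphisms preserve heights. A map $f\in\Cond(\BT)$ embeds $(\cdot,t)$ into $(\cdot,f(t))$, so
\begin{equation}\label{E2}
\he(t)\leq\he(f(t)),\quad\mbox{for all } t\in T.
\end{equation}

\paragraph{An elementary fact}
Let us say that $f\in\Cond(\BT)$ {\it links} the pair $\la a,b\ra$
if $a$ and $b$ belong to the same node and $f(a)<f(b)$.
The {\it height} of such a pair is the ordinal $\he(a)=\he(b)$.

\begin{fac}\label{F1}
If $f\in\Cond(\BT)$, $f(x)<f(y)$ and $x\not<y$,
then $f$ links a pair of height at most $\min\{\he(x),\he(y)\}$.
\end{fac}
\dok
Since $y\leq x$ would give $f(y)\leq f(x)$, we have $x\parallel y$.
So $P=(\cdot,x]\cap(\cdot,y]$ is a proper initial segment of both $(\cdot,x]$ and $(\cdot,y]$.
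Let $a\leq x$ and $b\leq y$ be the first elements after $P$ in these two well orders.
They are different elements of the node $N_P$.
Their images are different elements of the chain $(\cdot,f(y)]$,
so $f$ links $\la a,b\ra$ or $\la b,a\ra$.
\kdok

\section{Critical nodes and archetypical subtrees}\label{S3}
We first recall the two configurations introduced in \cite{Kur}.
A node $N$ of $\BT$ is {\it critical} if $\he(a)<\he(g(a))$ for some $g\in\Cond(N\up)$ and some $a\in N$.

A suborder $\BA$ of $\BT$ is an {\it archetypical subtree} of $\BT$ if its domain can be written as
$A=\bigcup_{n\in\Z}(P_n\cup\{a_n,b_n\})$ so that, for some ordinal $\alpha>0$,
\begin{itemize}\itemsep0pt
\item[(a1)] $\he(\BA)=\alpha+2$;
\item[(a2)] the sets $P_n$ are pairwise different branches of $\BA|\alpha$, each of height $\alpha$;
\item[(a3)] $P_n<a_n$ and $P_n<b_n$ for every $n$;
\item[(a4)] $a_n\parallel b_n$ if $n\leq0$, while $a_n<b_n$ if $n>0$;
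\item[(a5)] some $g\in\Aut(\BA|\alpha)$ satisfies $g[P_n]=P_{n+1}$ for every $n$;
\item[(a6)] $(\cdot,a_0)=(\cdot,b_0)=P_0$ in $\BT$, and some condensation of $\BT$ extends $g$
and sends $a_n$ to $a_{n+1}$ and $b_n$ to $b_{n+1}$ for every $n$.
\end{itemize}

\begin{te}[Kurili\'c \cite{Kur}]\label{T1}
For every tree $\BT$ the following are equivalent:

(i) $\BT$ is not reversible;

(ii) $\BT$ has a critical node or an archetypical subtree.
\end{te}
We prove the two implications in separate propositions, beginning with the easy one.

\begin{prop}\label{P1}
A tree $\BT$ with a critical node or an archetypical subtree is not reversible.
\end{prop}
\dok
A condensation as in (a6) sends $a_0\parallel b_0$ to $a_1<b_1$, so it is not an automorphism.

Let $g$ witness that the node $N=N_P$ is critical, and extend $g$ by the identity to a permutation $f$ of $T$.
Since $N\up$ is upwards closed, to see that $f$ preserves a relation $x<y$
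we need only consider the case $x\notin N\up$, $y\in N\up$.
Then $x\in P$, and so $f(x)=x<f(y)$ by (\ref{E1}).
Thus $f$ is a condensation, and it is not an automorphism because it changes a height.
\kdok

If $\BT$ is not reversible and $f\in\Cond(\BT)\setminus\Aut(\BT)$, then $f$ links some pair by Fact \ref{F1}.
So the next proposition completes the proof of Theorem \ref{T1}.

\begin{prop}\label{P2}
Let $\la a,b\ra$ have the least height, $\alpha$, among the pairs linked by $f\in\Cond(\BT)$.
Let $N$ be the node containing $a$ and $b$, and for $n\in\Z$ put
$$
P_n=f^n[(\cdot,a)],\qquad a_n=f^n(a),\qquad b_n=f^n(b).
$$

(a) Each $P_n$ is a downwards closed chain of type $\alpha$, and $f^n[N\up]=\{t:P_n<t\}$.

(b) If two of the sets $P_n$ coincide, then $N$ is critical.

(c) Otherwise $A=\bigcup_{n\in\Z}(P_n\cup\{a_n,b_n\})$ is an archetypical subtree of $\BT$.
\end{prop}
\dok
(a) Let $D=T|\alpha$. By Fact \ref{F1} and the minimality of $\alpha$,
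\begin{equation}\label{E3}
x<y\;\Leftrightarrow\;f(x)<f(y),\quad\mbox{whenever $x\in D$ or $y\in D$}.
\end{equation}
For $y\in D$ this says that $f$ maps $(\cdot,y)$ onto $(\cdot,f(y))$, so $\he(f(y))=\he(y)$ and $f(y)\in D$.
For $y\notin D$ we have $f(y)\notin D$ by (\ref{E2}).
Hence $f[D]=D$, and (\ref{E3}) can be iterated in both directions:
\begin{equation}\label{E4}
x<y\;\Leftrightarrow\;f^n(x)<f^n(y),\quad\mbox{for all $x\in D$, $y\in T$ and $n\in\Z$}.
\end{equation}
In particular $f^n$ restricts to an automorphism of $D$,
so $P_n$, like $P_0$, is a downwards closed chain of type $\alpha$.
Also, by (\ref{E1}) and (\ref{E4}), $y\in N\up$ iff $P_0<y$ iff $P_n<f^n(y)$.

(b) If $P_m=P_n$ and $k=n-m>0$, then $P_k=P_0$.
By (a), $f^k$ restricts to a condensation $g$ of $N\up$.
From $f(a)<f(b)$ we get $g(a)<g(b)$, and so $\he(b)=\alpha\leq\he(g(a))<\he(g(b))$.

(c) The sets $P_n$ are not all empty, so $\alpha>0$. Condition (a3) follows from (a).
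For $n>0$ the order-preserving map $f^{n-1}$ sends $a_1<b_1$ to $a_n<b_n$.
For $n\leq0$ the order-preserving map $f^{-n}$ sends $a_n,b_n$ to the incomparable elements $a,b$,
so $a_n\parallel b_n$. This is (a4).

By (a), $P_n$ meets every level of $D$ and is therefore a maximal chain of $D$.
So $a_n$ and $b_n$ lie outside $D$, and each of them has $P_n$ as its set of predecessors in $D$.
For $m\neq n$ we have $P_m\not\subset P_n$, so neither of $a_m,b_m$ is below or equal to $a_n$ or $b_n$.
Thus in $\BA$ the element $a_n$ has height $\alpha$,
the element $b_n$ has height $\alpha$ if $n\leq0$ and $\alpha+1$ if $n>0$,
and $A|\alpha=\bigcup_nP_n$. This gives (a1) and (a2).

Finally, $f[P_n]=P_{n+1}$, so by (\ref{E4}) the restriction $g$ of $f$ to $\bigcup_nP_n$ satisfies (a5).
Condition (a6) holds because $a,b\in N$, the required condensation being $f$ itself.
\kdok

\begin{rem}\label{R1}\rm
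The proof in \cite{Kur} consists of Facts 2.1 and 2.4(a) and Propositions 4.3 and 4.4(a)--(i) of that paper.
The criterion that a height-preserving condensation is an automorphism (Fact 2.1(b)) is not used here.
The construction of the second element and the proof that both elements lie in one node
(parts (a) and (d) of Proposition 4.4) give way to Fact \ref{F1}.
Part (c) is not needed, since we never need to know the height of $f(a)$.
Parts (b), (e), (f) and (g), including the surjectivity argument in (f), are read off from (\ref{E4}).
The case $\alpha=0$ needs no separate treatment: all the $P_n$ are then empty, and Proposition \ref{P2}(b) applies.
\end{rem}

\section{Trees with finite nodes}\label{S4}
The applications in \cite{Kur} use information about the sizes of nodes
which is obtained in the course of the original proof.
The same counting works in the setting of Proposition \ref{P2}.

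\begin{te}\label{T2}
Let $\BT$ be a non-reversible tree whose nodes are finite.
Then $\BT$ has an archetypical subtree.
Moreover, there are an ordinal $\alpha\geq\omega$ with $\alpha+1<\he(\BT)$
and pairwise different nodes $N_n\subset L_\alpha$, $n\in\Z$,
such that all the sets $N_n\up$ have the same cardinality and
\begin{equation}\label{E5}
\dots\geq|N_{-1}|\geq|N_0|>|N_1|\geq|N_2|\geq\dots
\end{equation}
\end{te}
\dok
Apply Proposition \ref{P2} to some $f\in\Cond(\BT)\setminus\Aut(\BT)$ and let $N_n=N_{P_n}$.
By part (a) and (\ref{E1}), $N_n$ is a node contained in $L_\alpha$ and $f$ maps $N_n\up$ onto $N_{n+1}\up$.
Non-minimal elements of the first set go to non-minimal elements of the second, so $N_{n+1}\subset f[N_n]$.
For $n=0$ the inclusion is proper, as $f(a)<f(b)$ gives $f(b)\notin N_1$. This proves (\ref{E5}).

Hence $P_k\neq P_0$ for all $k>0$. So the chains $P_n$, and with them the nodes $N_n$, are pairwise different,
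and Proposition \ref{P2}(c) applies.
The level $L_\alpha$ is infinite, while the levels $L_m$, $m<\omega$, are finite by induction; so $\alpha\geq\omega$.
Finally, $\he(f(b))\geq\alpha+1$.
\kdok

By (\ref{E5}), the sizes of the nodes in $L_\alpha$ are not constant modulo a finite set,
and the pair $\la|N_n|,|N_n\up|\ra$ is the same for all large $n$.
Together with $\he(\BT)>\omega+1$, this is the contrapositive of Theorem 5.1 of \cite{Kur}.
That theorem is the source of the results there on regular $n$-ary trees
and on Aronszajn, Suslin and Kurepa trees.

\section{Bad trees}\label{S5}
When $\kappa$ is regular, the trees in the next statement are the {\it bad trees} of \cite{Kur}.
Their non-reversibility (Theorem 3.2(a) there) was obtained from the back and forth criterion of \cite{KurB}.
We use only the following classical fact (see the proof of Theorem 3.5 in \cite{Jech}).
If $\kappa$ is an infinite cardinal, then the {\it canonical well order} of $\kappa\times\kappa$,
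which compares pairs first by their maxima and then lexicographically, has type $\kappa$.

\begin{te}\label{T3}
Let $\kappa$ be an infinite cardinal and $\BT$ a tree such that $|T|=|L_0|=\kappa$
and every branch has height $\kappa$. Then $\BT$ is not reversible.
\end{te}
\dok
Cover $T$ by branches $B_\xi$, $\xi<\kappa$, and let $e(t)=\min\{\xi:t\in B_\xi\}$.
Branches are downwards closed, so $s<t$ implies $e(s)\leq e(t)$.
Therefore each non-empty fibre $e^{-1}[\{\xi\}]$ is a final segment of $B_\xi$, and hence a chain of type $\kappa$.
There are $\kappa$ such fibres, since each contains at most one element of $L_0$.
Splitting one of them into two sets of size $\kappa$ and re-indexing,
we obtain a partition $\{C_r:r\in L_0\}$ of $T$ into chains of type $\kappa$
such that $C_p\cup C_q$ is a chain for some $p\neq q$.

The map $t\mapsto\la e(t),\he(t)\ra$ is an order-preserving injection
of $\BT$ into the canonical well order of $\kappa\times\kappa$.
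For $r\in L_0$ the set $[r,\cdot)$ has size $\kappa$, so its image has type $\kappa$,
and we get an order-preserving bijection $f_r:[r,\cdot)\to C_r$.
The sets $[r,\cdot)$, $r\in L_0$, partition $T$, and elements of different ones are incomparable.
So $f=\bigcup_{r\in L_0}f_r$ is a condensation of $\BT$.
It is not an automorphism, because $p\parallel q$ while $f(p)$ and $f(q)$ are comparable.
\kdok

\end{document}
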